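# A Short Proof of Rank-One Optimality for Wireless-Powered Multiple Antenna Full-Duplex Relay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider optimum beamforming at a full-duplex decode-and-forward relay that is powered by its source. Mohammadi, Chalise, Suraweera, Zhong, Zheng and Krikidis reduced this problem to a semidefinite relaxation (SDR). Their main result is that the SDR always has a rank-one optimum, which can be recovered from any optimum matrix. We prove this result with one explicit formula. In an eigenbasis of the first-hop constraint, the beamformer takes its powers from the diagonal of the relaxed matrix and its phases from the second-hop channel. The verification takes three lines and uses only the spectral theorem and the nonnegativity of $2\times2$ principal minors. It covers all channels, all antenna numbers and all feasible points of the SDR. An example shows that the formula also succeeds where the original recovery rule fails.

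## I. Introduction

A full-duplex (FD) relay receives and forwards in the same band at the same time, and therefore suffers from loop interference (LI). Multiple antennas allow it to suppress the LI spatially [1], while wireless energy transfer frees it from an external supply [2]. A relay with both features was studied in [3] and, more fully, by Mohammadi *et al.* in [4]. Its transmit beamformer must balance gain on the second hop against LI on the first, which is a nonconvex problem.

The main result of [4], given there as Propositions 1 and 2, solves this problem. The optimum beamformer has a closed form in two scenarios. Otherwise it comes from an SDR for which a rank-one optimum is guaranteed. The guarantee is the difficult part, and [4] argues it from the Karush-Kuhn-Tucker (KKT) conditions of an auxiliary program, with five dual variables and three cases. KKT conditions are also used for a related system in [5].

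Several general techniques give the same guarantee. Rank reduction [6], [7] factors the matrix, finds a constraint-preserving perturbation by counting dimensions, moves until the rank drops, and repeats. A rank bound of this type is applied to FD relaying in [8]. Rank-one decomposition [9], [10] recombines pairs of factors inductively, after which one factor is selected. The proof of the S-lemma in [11] takes a matrix square root, diagonalizes a transformed constraint and averages over random signs. One can also quote the Toeplitz-Hausdorff convexity theorem, which leaves the work inside that theorem. A recent overview of exact relaxations appears in [12].

These techniques allow two arbitrary quadratic forms. In the relay problem, however, the second-hop form has rank one, and a more elementary device suffices: take square roots of the diagonal entries and align the phases. This device is not ours. It underlies the exactness results of Zhang [13] and of Kim and Kojima [14], extended in [15], and it gives the optimum beamformer under per-antenna power constraints found by Vu [16]. These works are the closest to the present one. Diagonalizing before choosing signs is familiar from [17], and phase alignment was recently used for robust beamforming in [18]. Our observation is that, at a fixed target, all first-hop quantities in the SDR of [4] merge into one Hermitian matrix, in whose eigenbasis the device applies.

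This paper contributes the following:

1. We prove Propositions 1 and 2 of [4] in full, without duality, induction on the rank or averaging. The rank-one argument has no cases.
2. We recover a beamformer from every feasible matrix, optimum or not, by a single formula.
3. We give a sufficient condition for every optimum matrix to have rank one, and an instance that the case analysis of [4] misses.

Section II states the model. Section III contains the complete proof of the main result, Section IV discusses an example, and Section V concludes. The time-split formulas and outage analysis of [4] are separate results and are not revisited.

*Notation:* Vectors and matrices are set in bold lower and upper case. We write $(\cdot)^\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm and $\mathsf{tr}(\cdot)$ for the trace. The relation $\mathbf W\succeq0$ means that $\mathbf W$ is Hermitian positive semidefinite.

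## II. System Model and Problem Formulation

We use the model of [4]. A single-antenna source reaches a single-antenna destination through a decode-and-forward relay with $M_R$ receive and $M_T$ transmit antennas. The first-hop, second-hop and LI channels are $\mathbf h_{SR}\in\mathbb C^{M_R\times1}$, $\mathbf h_{RD}\in\mathbb C^{1\times M_T}$ and $\mathbf H_{RR}\in\mathbb C^{M_R\times M_T}$. They are arbitrary throughout.

The hops have lengths $d_1,d_2$ and path loss exponent $\tau$. The ratios of source power to noise power at the relay and the destination are $\rho_1$ and $\rho_2$. The relay harvests energy with efficiency $\eta$ during a fraction $\alpha\in[0,1)$ of each block. With $\kappa=\eta\alpha/(1-\alpha)$, we absorb these constants into the channels:

$$
\mathbf g=\sqrt{\frac{\rho_1}{d_1^\tau}}\,\mathbf h_{SR},\qquad
\mathbf G=\sqrt{\kappa}\,\|\mathbf g\|\,\mathbf H_{RR},\qquad
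\mathbf h=\sqrt{\frac{\kappa\rho_2}{d_1^\tau d_2^\tau}}\,\|\mathbf h_{SR}\|\,\mathbf h_{RD}^\dagger .
$$

For unit-norm receive and transmit beamformers $\mathbf w_r$ and $\mathbf w$, the end-to-end signal-to-interference-plus-noise ratio (SINR) is

$$
\gamma_{\mathsf{FD}}=\min\left(\frac{|\mathbf w_r^\dagger\mathbf g|^2}{1+|\mathbf w_r^\dagger\mathbf G\mathbf w|^2},\ |\mathbf h^\dagger\mathbf w|^2\right).\tag{1}
$$

The throughput is $(1-\alpha)\log_2(1+\gamma_{\mathsf{FD}})$. For each $\alpha$, the beamforming problem is therefore

$$
\gamma^\star=\max_{\|\mathbf w_r\|=\|\mathbf w\|=1}\gamma_{\mathsf{FD}}.\tag{2}
$$

## III. Joint Receive/Transmit Beamforming

### A. Optimum Scheme

This subsection derives the formulation of [4]. Fix $\mathbf w$ and let $\mathbf Q=\mathbf I+\mathbf G\mathbf w\mathbf w^\dagger\mathbf G^\dagger$. By the Cauchy-Schwarz inequality, the first term in (1) satisfies

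$$
\frac{|\mathbf w_r^\dagger\mathbf g|^2}{\mathbf w_r^\dagger\mathbf Q\mathbf w_r}\le\mathbf g^\dagger\mathbf Q^{-1}\mathbf g,
\qquad\text{where}\quad
\mathbf Q^{-1}=\mathbf I-\frac{\mathbf G\mathbf w\mathbf w^\dagger\mathbf G^\dagger}{1+\|\mathbf G\mathbf w\|^2}.
$$

Equality holds for $\mathbf w_r=\mathbf Q^{-1}\mathbf g/\|\mathbf Q^{-1}\mathbf g\|$, or for any $\mathbf w_r$ if $\mathbf g=\mathbf 0$. Put $f=\|\mathbf g\|^2$, $\mathbf a=\mathbf G^\dagger\mathbf g$ and $\mathbf R=\mathbf I+\mathbf G^\dagger\mathbf G$. Then (2) becomes

$$
\gamma^\star=\max_{\|\mathbf w\|=1}\min\big(f_1(\mathbf w),f_2(\mathbf w)\big),\qquad
f_1(\mathbf w)=f-\frac{|\mathbf a^\dagger\mathbf w|^2}{\mathbf w^\dagger\mathbf R\mathbf w},\quad
f_2(\mathbf w)=|\mathbf h^\dagger\mathbf w|^2.\tag{3}
$$

Replacing $\mathbf w\mathbf w^\dagger$ by a matrix of arbitrary rank gives the SDR of [4, Eq. (18)]:

$$
\begin{aligned}
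t^\star=\max_{\mathbf W,t,y}\quad&t\\
\text{s.t.}\quad&ty\le fy-\mathbf a^\dagger\mathbf W\mathbf a,\qquad y=\mathsf{tr}(\mathbf R\mathbf W),\\
&t\le\mathbf h^\dagger\mathbf W\mathbf h,\qquad\mathsf{tr}(\mathbf W)=1,\qquad\mathbf W\succeq0 .
\end{aligned}\tag{4}
$$

We eliminate $y$ by introducing the Hermitian matrix

$$
\mathbf A_t=(f-t)\mathbf R-\mathbf a\mathbf a^\dagger .
$$

For fixed $t$, the constraints of (4) then form the convex feasibility problem

$$
\mathcal P(t):\qquad\text{find }\mathbf W\succeq0\ \text{ with }\ \mathsf{tr}(\mathbf W)=1,\quad\mathsf{tr}(\mathbf A_t\mathbf W)\ge0,\quad\mathbf h^\dagger\mathbf W\mathbf h\ge t .
$$

Let $\mathbf w_{\mathsf{mSINR}}$ and $\mathbf w_{\mathsf{MRT}}$ be unit vectors maximizing $f_1$ and $f_2$, respectively. The former is an eigenvector of $\mathbf R^{-1}\mathbf a\mathbf a^\dagger$ for its smallest eigenvalue. The latter can be taken as $\mathbf h/\|\mathbf h\|$, and is arbitrary if $\mathbf h=\mathbf 0$.

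**Proposition 1.**

*(a) If $f_1(\mathbf w_{\mathsf{mSINR}})\le f_2(\mathbf w_{\mathsf{mSINR}})$, then $\mathbf w_{\mathsf{mSINR}}$ solves (3). If $f_2(\mathbf w_{\mathsf{MRT}})\le f_1(\mathbf w_{\mathsf{MRT}})$, then $\mathbf w_{\mathsf{MRT}}$ solves (3).*

*(b) In every scenario, the maximum in (4) is attained, $\mathcal P(t)$ is feasible exactly when $t\le t^\star$, and $0\le\gamma^\star\le t^\star\le\min(f,\|\mathbf h\|^2)$.*

*Proof:* For $i=1,2$, the objective in (3) never exceeds $\max f_i$. Each hypothesis in (a) says that the stated vector attains one of these two bounds.

For (b), a matrix $\mathbf W\succeq0$ of unit trace has $\mathsf{tr}(\mathbf R\mathbf W)\ge1$. It therefore solves $\mathcal P(t)$ exactly when

$$
t\le\varphi(\mathbf W)\triangleq\min\left(f-\frac{\mathbf a^\dagger\mathbf W\mathbf a}{\mathsf{tr}(\mathbf R\mathbf W)},\ \mathbf h^\dagger\mathbf W\mathbf h\right).
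$$

Such matrices form a compact set on which $\varphi$ is continuous, so $t^\star=\max\varphi$ is attained. The bounds follow from $\gamma_{\mathsf{FD}}\ge0$, $\varphi(\mathbf w\mathbf w^\dagger)=\min(f_1(\mathbf w),f_2(\mathbf w))$ and $\varphi\le\min(f,\|\mathbf h\|^2)$. ∎

### B. Rank-One Solution

We now prove the rank-one guarantee. In an eigenbasis of $\mathbf A_t$, both trace constraints of $\mathcal P(t)$ depend only on the diagonal of $\mathbf W$. We keep that diagonal and let the components add coherently at the destination.

**Proposition 2.** *Let $\mathbf W$ be any solution of $\mathcal P(t)$. Let $\mathbf u_1,\dots,\mathbf u_{M_T}$ be orthonormal eigenvectors of $\mathbf A_t$, each multiplied by a unit-modulus scalar so that $c_i\triangleq\mathbf h^\dagger\mathbf u_i$ is real and nonnegative. Set*

$$
\boxed{\ \mathbf w=\sum_{i=1}^{M_T}\sqrt{\mathbf u_i^\dagger\mathbf W\mathbf u_i}\;\mathbf u_i\ }\tag{5}
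$$

*Then $\mathbf w\mathbf w^\dagger$ also solves $\mathcal P(t)$. In particular, (4) always has a rank-one optimum, $t^\star=\gamma^\star$, and (5) turns every optimum matrix of (4) into an optimum beamformer for (3).*

*Proof:* Let $\lambda_i$ be the eigenvalue belonging to $\mathbf u_i$, and put $W_{ij}=\mathbf u_i^\dagger\mathbf W\mathbf u_j$. The matrix $(W_{ij})$ is positive semidefinite, so its $2\times2$ principal minors give $|W_{ij}|\le\sqrt{W_{ii}W_{jj}}$. Since $\mathbf h=\sum_ic_i\mathbf u_i$, we have

$$
\|\mathbf w\|^2=\sum_iW_{ii}=\mathsf{tr}(\mathbf W)=1,\tag{6}
$$

$$
\mathbf w^\dagger\mathbf A_t\mathbf w=\sum_i\lambda_iW_{ii}=\mathsf{tr}(\mathbf A_t\mathbf W)\ge0,\tag{7}
$$

$$
|\mathbf h^\dagger\mathbf w|^2=\sum_{i,j}c_ic_j\sqrt{W_{ii}W_{jj}}\ \ge\ \sum_{i,j}c_ic_j\operatorname{Re}W_{ij}=\mathbf h^\dagger\mathbf W\mathbf h\ge t .\tag{8}
$$

Thus $\mathbf w\mathbf w^\dagger$ solves $\mathcal P(t)$, which means that $\min(f_1(\mathbf w),f_2(\mathbf w))\ge t$. Taking $t=t^\star$ and recalling that $\gamma^\star\le t^\star$ gives the remaining claims. ∎

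This completes the proof of the main result of [4].

*Remark 1:* Lines (6)–(8) do not use optimality of $\mathbf W$. A bisection on $t\in[0,\min(f,\|\mathbf h\|^2)]$ can therefore be stopped at any feasible $t$, and (5) delivers an SINR of at least $t$.

The equality case of (8) also identifies channels for which no recovery is needed. This supplement plays no part in the proof above.

**Proposition 3.** *Suppose that $t^\star<f$ and that, for $t=t^\star$, all $c_i$ in Proposition 2 are positive. Then every optimum matrix of (4) has rank one.*

*Proof:* The argument is deferred to the Appendix. ∎

## IV. Numerical Example and Discussion

The following instance can be checked by hand. Let $M_R=M_T=2$, let $\mathbf e_1,\mathbf e_2$ be the standard basis, and take

$$
\rho_1=\rho_2=d_1=d_2=\kappa=1,\qquad\mathbf h_{SR}=\mathbf h_{RD}^\dagger=\mathbf e_1,\qquad\mathbf H_{RR}=\mathbf I .
$$

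Then $f=1$, $\mathbf a=\mathbf h=\mathbf e_1$ and $\mathbf R=2\mathbf I$. With $p=\mathbf e_1^\dagger\mathbf W\mathbf e_1$, we get $\varphi(\mathbf W)=\min(1-p/2,\,p)$. Hence $t^\star=2/3$, and the rank-two matrix $\mathbf W=\mathsf{diag}(2/3,1/3)$ is optimum. Since $\mathbf A_{t^\star}=\mathsf{diag}(-1/3,2/3)$, we may take $\mathbf u_i=\mathbf e_i$. The table compares (5) with the two eigenvectors of $\mathbf W$.

| Transmit beamformer | $f_1$ | $f_2$ | End-to-end SINR |
|---|---|---|---|
| $\mathbf e_1=\mathbf w_{\mathsf{MRT}}$ | $1/2$ | $1$ | $1/2$ |
| $\mathbf e_2=\mathbf w_{\mathsf{mSINR}}$ | $1$ | $0$ | $0$ |
| $\sqrt{2/3}\,\mathbf e_1+\sqrt{1/3}\,\mathbf e_2$, from (5) | $2/3$ | $2/3$ | $2/3$ |

Neither condition of Proposition 1(a) holds, so the SDR is needed. Algorithm 1 of [4] selects an eigenvector of $\mathbf W$, and from this matrix it obtains an SINR of at most $1/2$. Formula (5) attains the optimum.

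The instance also escapes the case analysis in [4, Appendix I], where each case concludes either that $\mathbf W$ has rank one or that $t=f$. That analysis treats $\mu\mathbf R+\nu\mathbf I$ as nonsingular unless both multipliers $\mu,\nu$ vanish. These multipliers belong to equality constraints and may have opposite signs, and here $\mathbf R-2\mathbf I=\mathbf 0$. The channels in the example are specially aligned, so we draw no conclusion about the simulations in [4]. By Proposition 2, the rank-one guarantee itself holds for all channels.

## V. Conclusion

We have given a short, self-contained proof that the SDR for the wireless-powered FD relay of [4] is exact. Once the auxiliary variable is eliminated, the first hop imposes a single Hermitian constraint. In its eigenbasis, the classical choice of square-root amplitudes and matched phases preserves that constraint and the transmit power, and cannot reduce the second-hop gain. This yields an optimum beamformer from any optimum matrix in one step.

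## Appendix: Proof of Proposition 3

The claim is trivial for $M_T=1$, so let $M_T\ge2$. Write $\mathbf A=\mathbf A_{t^\star}$, let $\mathbf W$ solve $\mathcal P(t^\star)$, and define $\mathbf w$ by (5).

Suppose that $|\mathbf h^\dagger\mathbf w|^2>t^\star$. Choose $\mathbf z\ne\mathbf 0$ with $\mathbf a^\dagger\mathbf z=0$, and change its sign if necessary so that $\operatorname{Re}(\mathbf z^\dagger\mathbf A\mathbf w)\ge0$. By (7), for every $\epsilon>0$,

$$
(\mathbf w+\epsilon\mathbf z)^\dagger\mathbf A(\mathbf w+\epsilon\mathbf z)\ge\epsilon^2(f-t^\star)\,\mathbf z^\dagger\mathbf R\mathbf z>0 .
$$

Let $\mathbf v=(\mathbf w+\epsilon\mathbf z)/\|\mathbf w+\epsilon\mathbf z\|$. Since $\mathbf v^\dagger\mathbf A\mathbf v=(\mathbf v^\dagger\mathbf R\mathbf v)(f_1(\mathbf v)-t^\star)$, we get $f_1(\mathbf v)>t^\star$. For small $\epsilon$, continuity also gives $f_2(\mathbf v)>t^\star$. This contradicts $\gamma^\star=t^\star$.

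Equality therefore holds throughout (8). As all $c_ic_j$ are positive, $\operatorname{Re}W_{ij}=\sqrt{W_{ii}W_{jj}}\ge|W_{ij}|$ for all $i,j$. Hence $W_{ij}=\sqrt{W_{ii}W_{jj}}$, that is, $\mathbf W=\mathbf w\mathbf w^\dagger$. ∎
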